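# Completeness, regularity and blow-up of the soliton solutions of the multi-component modified nonlinear Schrödinger system

Claude

*Autonomous unpublished manuscript*

**Abstract**

Matsuno (arXiv:1904.01716) obtained determinant formulas for the dark and bright-dark $N$-soliton solutions of the $n$-component modified nonlinear Schrödinger (NLS) system on plane-wave backgrounds. We embed both formulas in one family of determinant solutions and prove a converse. On every nondegenerate background, and for all signs of the nonlinearity, the family contains every solution which near $x=-\infty$ is a convergent power series in finitely many decaying exponentials, polynomial factors being allowed. We then determine when the solutions are regular. If the signs of the nonlinearity are equal, all of them are globally smooth, and they obey a sharp amplitude bound that depends only on the spectral parameters. If the signs are mixed, the singularities are isolated points of the $(x,t)$ plane and are absent for almost all parameters. Nevertheless, finite-time blow-up then occurs on every nondegenerate background. An explicit example shows that the known dark two-soliton solution can itself blow up.

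*Keywords:* modified nonlinear Schrödinger system; plane-wave boundary conditions; completeness of soliton formulas; blow-up

## 1. Introduction

Coupled equations of NLS type govern the envelopes of interacting wave trains in optical fibres and plasmas. When self-steepening is included, a basic integrable model [1] is

$$
iq_{j,t}+q_{j,xx}+\mu\Big(\sum_{s=1}^n\sigma_s|q_s|^2\Big)q_j+i\gamma\Big[\Big(\sum_{s=1}^n\sigma_s|q_s|^2\Big)q_j\Big]_x=0,\quad j=1,\dots,n. \tag{1.1}
$$

Here $\sigma_s=\pm1$, and $\mu$ and $\gamma\ne0$ are real. We are interested in the boundary conditions

$$
q_s\to0\quad(s\le m),\qquad q_s\sim\rho_s\exp i\big(k_sx-\omega_st+\phi_s^{\pm}\big)\quad(s>m),\qquad x\to\pm\infty. \tag{1.2}
$$

They are of plane-wave type for $m=0$, of mixed type for $0<m<n$, and vanishing for $m=n$.

Hirota's direct method [2] was applied to (1.1) by Matsuno. He found the bright $N$-soliton solution for $m=n$ [3], and later the dark and bright-dark $N$-soliton solutions for $m=0$ and $0<m<n$ (theorems 3.1 and 4.1 of [4]). These theorems assert that certain determinants solve the bilinear equations. They do not say whether the method can yield other solutions, nor whether the denominators vanish.

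Darboux transformations have supplied larger families. Lin and Ling [5] constructed the $N$-fold transformation and higher-order rogue waves for the $n$-component derivative NLS system with equal signs. For the related Fokas–Lenells system, Ling, Feng and Zhu [6] treated two components. Müller-Hoissen and Ye [7] gave a vectorial transformation with a matrix spectral parameter, of the kind introduced by Sakhnovich [8]. These works, too, construct solutions and do not characterize them.

Regularity and classification have been studied mainly for the cubic system, $\gamma=0$. There, mixed signs lead to singular solitons, and sufficient conditions for regularity are known [9–11]. Guo, Luo and Wei [12] have recently classified the $H^1$ standing waves of the focusing cubic system by a determinant formula. Sharp amplitude bounds are known for finite-gap solutions of the scalar NLS and derivative NLS equations [13, 14].

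The purpose of this paper is to prove the following results, for arbitrary $n$, about a determinant family that contains the solutions of [3, 4].

1) **Completeness** (theorem 4.1). On a nondegenerate background, every convergent expansion in finitely many decaying exponentials that solves (1.1) sums to a member of the family. The expansion is not assumed to terminate, and resonances and secular terms are allowed.

2) **Regularity and blow-up** (theorem 5.1). On such a background, all members of the family are regular if and only if the $\sigma_s$ are equal. For mixed signs the singularities are isolated and nongeneric, but blow-up occurs under (1.2).

3) **Maximal amplitude** (theorem 5.2). For equal signs the solutions satisfy a sharp pointwise bound.

To our knowledge these results are new. The determinant formula itself (theorem 3.1) is the counterpart for (1.1) of the transformation in [7], and for diagonal spectral matrices and equal signs it is essentially that of [5]. It serves here as a tool, and we give a short direct proof.

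The paper is organized as follows. Section 2 fixes the notation. Section 3 presents the determinant solutions and recovers the theorems of [4]. Section 4 proves completeness, and section 5 deals with regularity, blow-up and amplitudes. Section 6 contains concluding remarks. Three lemmas are proved in appendices A–C.

## 2. Notation and basic formulas

### 2.1. Notation

An asterisk denotes the complex conjugate and a dagger the Hermitian conjugate. Put $\varepsilon_s=\sigma_s\operatorname{sgn}\gamma$ and $E=\operatorname{diag}(\varepsilon_s)$, and substitute

$$
q_s=\sqrt{2/|\gamma|}\;e^{i(\mu x/\gamma-\mu^2t/\gamma^2)}\,\tilde q_s\big(x-2(\mu/\gamma+\lambda)t,\,t\big)
$$

into (1.1). After dropping the tildes, the column vector $q=(q_s)$ satisfies

$$
iq_t+q_{xx}+2i(Vq)_x=0,\qquad V=q^\dagger Eq-\lambda. \tag{2.1}
$$

We work with (2.1) from now on. In the new variables the background is the vector $\varphi$ given by

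$$
\varphi_s=\rho_se^{i\chi_s},\qquad \chi_s=k_sx-k_s^2t,\qquad \lambda=\sum_s\varepsilon_s\rho_s^2, \tag{2.2}
$$

where $\rho_s=k_s=0$ for $s\le m$ and $\rho_s>0$ for $s>m$. We also define

$$
e(p)=e^{px+ip^2t},\qquad L(p)=\frac1p\Big(i+\sum_{s>m}\frac{\varepsilon_s\rho_s^2}{p-ik_s}\Big). \tag{2.3}
$$

The background is called *nondegenerate* if $k_{m+1},\dots,k_n$ are distinct and $p=0$ is a pole of $L$. Then $L$ has degree $n-m+1$, and its poles are $0$ and the $ik_s$.

The zero background is nondegenerate. For distinct wavenumbers, degeneracy occurs only on the hypersurface $1+\sum_{s>m}\varepsilon_s\rho_s^2/k_s=0$. Components with a common wavenumber can be merged by a constant linear map preserving $E$, provided that their contribution to $\lambda$ is not zero.

### 2.2. Basic formulas

It follows from (2.3) that $L(p)^*=L(-p^*)$ and

$$
L(p_j)-L(p_l)^*=\frac{i(p_j+p_l^*)}{p_jp_l^*}\Big[1+\sum_{s>m}\varepsilon_s\rho_s^2\frac{i(p_j-p_l^*)+k_s}{(p_j-ik_s)(p_l^*+ik_s)}\Big]. \tag{2.4}
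$$

Let the $p_j$ be distinct, with all $p_j+p_l^*\neq0$. By Cauchy's determinant formula, the matrix $C=\big(p_j/(p_j+p_l^*)\big)$ is invertible. The vector $c=C^{-1}\mathbf 1$, where $\mathbf 1=(1,\dots,1)^T$, satisfies

$$
1-w\sum_l\frac{c_l}{w+p_l^*}=\prod_j\frac{p_j^*(p_j-w)}{p_j(p_j^*+w)}. \tag{2.5}
$$

Indeed, both sides have the same denominator, vanish at every $p_j$, and equal $1$ at $w=0$. In particular, no $c_l$ is zero.

## 3. The determinant solutions

### 3.1. Admissible data

Let $\Lambda$ be a constant $N\times N$ matrix. Let $z$, $R$ and $\Omega$ be real-analytic matrix functions on $\mathbb R^2$, of sizes $N\times1$, $n\times N$ and $N\times N$. We call these data *admissible* if

$$
z_t=iz_{xx},\qquad R_x=\varphi z^\dagger,\qquad R_t=i(\varphi_xz^\dagger-\varphi z_x^\dagger), \tag{3.1a}
$$

$$
\Omega_x=z_xz^\dagger,\qquad \Omega_t=i(z_{xx}z^\dagger-z_xz_x^\dagger), \tag{3.1b}
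$$

$$
\Lambda z_x=iz+R^\dagger E\varphi, \tag{3.1c}
$$

and

$$
\Omega+\Omega^\dagger=zz^\dagger,\qquad \Lambda\Omega+\Omega^\dagger\Lambda^\dagger=R^\dagger ER. \tag{3.2}
$$

**Theorem 3.1.** *For admissible data, the function*

$$
q=\varphi-(R\,\Omega^{-1}z)_x \tag{3.3}
$$

*solves (2.1) wherever $f=\det\Omega\ne0$. If $R_s$ denotes the $s$th row of $R$, then*

$$
q_s=(-1)^N\frac{h_sf^*}{f^2},\qquad h_s=\begin{vmatrix}\Omega&z_x\\R_s&\varphi_s\end{vmatrix}. \tag{3.4}
$$

**Proof.** Put $\eta=\Omega^{-1}z$, $\xi=\Omega^{-1}z_x$, $\zeta=\Omega^{-1}z_{xx}$ and $\theta=1-z^\dagger\eta$. By (3.2),

$$
\theta=\det(\Omega-zz^\dagger)/f=(-1)^Nf^*/f .
$$

Since $f_x/f=z^\dagger\xi$, the function $U=i\theta_x/\theta$ equals $i(\xi^\dagger z-z^\dagger\xi)$. Equations (3.1) give

$$
\eta_x=\theta\xi,\qquad \xi_x=\zeta-(z^\dagger\xi)\xi,\qquad \eta_t=i\theta\zeta+i(z_x^\dagger\eta)\xi,\qquad \theta_x=-z_x^\dagger\eta-\theta z^\dagger\xi .
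$$

Hence $i\eta_t+\eta_{xx}=2\theta_x\xi$. This means that $\mathcal H\eta=0$, where $\mathcal H=i\partial_t+\partial_x^2+2iU\partial_x$. Using $iR_t+R_{xx}=2\varphi z_x^\dagger$, we find

$$
\mathcal H(R\eta)=2\varphi\,(z^\dagger\eta)_x+2iU(1-\theta)\varphi=2iU\varphi .
$$

Differentiating in $x$ shows that (3.3) satisfies $iq_t+q_{xx}+2i(Uq)_x=0$.

Next, (3.3) can be written as $q=\theta(\varphi-R\xi)$, which is (3.4). By (3.1c), $R^\dagger E\varphi=\Lambda\Omega\xi-iz$. Therefore

$$
q^\dagger Eq-\lambda=\xi^\dagger(R^\dagger ER-\Lambda\Omega-\Omega^\dagger\Lambda^\dagger)\xi+i(\xi^\dagger z-z^\dagger\xi)=U. \qquad\Box
$$

**Remark 3.1.** For a constant invertible matrix $W$, the change of basis

$$
(\Lambda,z,R,\Omega)\mapsto(W\Lambda W^{-1},\,Wz,\,RW^\dagger,\,W\Omega W^\dagger)
$$

preserves admissibility and leaves $q$ unchanged.

**Lemma 3.1.** *If (3.1) holds, then $\Omega+\Omega^\dagger-zz^\dagger$ and $R^\dagger ER-\Lambda\Omega-\Omega^\dagger\Lambda^\dagger$ are constant.*

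**Proof.** The first assertion follows at once from (3.1a, b). Equation (3.1c) and its $x$-derivative give

$$
R^\dagger ER_x-\Lambda\Omega_x=-izz^\dagger,\qquad R^\dagger ER_t-\Lambda\Omega_t=z_xz^\dagger-zz_x^\dagger-i\lambda zz^\dagger .
$$

Both right-hand sides are skew-Hermitian, which proves the second assertion. $\Box$

**Proposition 3.1.** *Let $\Lambda$ be invertible. Any values $z^\circ,R^\circ,\Omega^\circ$ that satisfy (3.2) at one point extend uniquely to admissible data.*

**Proof.** Put $r_s=e^{i\chi_s}R_s^\dagger$ and $Y=(z,r_1,\dots,r_n)$. Equations (3.1a, c) are equivalent to

$$
z_x=\Lambda^{-1}\Big(iz+\sum_s\varepsilon_s\rho_sr_s\Big),\qquad r_{s,x}=\rho_sz+ik_sr_s,\qquad Y_t=iY_{xx}. \tag{3.5}
$$

Write the first two equations as $Y_x=\mathcal MY$, with $\mathcal M$ constant. If the given point is $(x_0,t_0)$, then $Y=\exp[\mathcal M(x-x_0)+i\mathcal M^2(t-t_0)]Y^\circ$. The two equations (3.1b) are compatible and determine $\Omega$ by quadrature. Lemma 3.1 propagates (3.2). $\Box$

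**Remark 3.2.** Choose $z^\circ$, $R^\circ$ and Hermitian matrices $H_1,H_2$ such that

$$
\Omega^\circ=\tfrac12z^\circ z^{\circ\dagger}+iH_1,\qquad \Gamma^\circ=\tfrac12R^{\circ\dagger}ER^\circ+iH_2
$$

are invertible, and set $\Lambda=\Gamma^\circ(\Omega^\circ)^{-1}$. Then (3.2) holds at the origin. Thus the data with $\det\Lambda\neq0$ and $f(0,0)\neq0$ are described by $2N^2+2N(n+1)$ unconstrained real parameters.

### 3.2. Exponential data and boundary conditions

Let $\Lambda=\operatorname{diag}(\Lambda_j)$, and let $\mathcal P_j$ be a nonempty set of roots of $L(p)=\Lambda_j$. Assume that $p+\tilde p^*\ne0$ for all $p,\tilde p\in\bigcup_j\mathcal P_j$. Let $z_{j,p}$ be a nonzero constant multiple of $e(p)$. Let $S$ be a constant Hermitian matrix, and let $A$ be a constant $n\times N$ matrix whose rows $s>m$ vanish. Put

$$
z_j=\sum_{p\in\mathcal P_j}z_{j,p},\qquad R_{sl}=A_{sl}+\varphi_s\sum_{p\in\mathcal P_l}\frac{z_{l,p}^*}{p^*+ik_s},\qquad \Omega_{jl}=iS_{jl}+\sum_{p\in\mathcal P_j,\ \tilde p\in\mathcal P_l}\frac{p\,z_{j,p}z_{l,\tilde p}^*}{p+\tilde p^*}. \tag{3.6}
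$$

**Proposition 3.2.** *(a) The data (3.6) are admissible if and only if*

$$
i(\Lambda_j-\Lambda_l^*)S_{jl}=(A^\dagger EA)_{jl},\qquad j,l=1,\dots,N. \tag{3.7}
$$

*(b) Suppose that the elements of each $\mathcal P_j$ have distinct real parts. Fix one of the limits $x\to\pm\infty$, and let $p_j$ be the exponent that dominates $z_j$ in this limit. Let $J$ consist of those $j$ for which either $z_j$ is unbounded, or row $j$ of $S$ and column $j$ of $A$ both vanish. Assume that the $p_j$ with $j\in J$ are distinct, and that the principal submatrix $S'$ of $S$ on the complement of $J$ is invertible. Then $f\neq0$ near this end of the axis, and*

$$
q_s-\varphi_s\prod_{j\in J}\frac{p_j^*(p_j-ik_s)}{p_j(p_j^*+ik_s)}\to0
$$

*exponentially. Both statements hold locally uniformly in $t$. The product has modulus one, so (1.2) holds at this end.*

**Proof.** Equations (3.1) are verified term by term. The two matrices of lemma 3.1 are therefore equal to their constant terms, which gives (a).

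For (b), let $X$ be the diagonal matrix with entries $z_{j,p_j}$ for $j\in J$ and $1$ otherwise. Then

$$
X^{-1}\Omega (X^\dagger)^{-1}\to\operatorname{diag}(C,iS'),\qquad X^{-1}z\to(\mathbf 1,0).
$$

The entries of $R(X^\dagger)^{-1}$ approach $\varphi_s/(p_l^*+ik_s)$ for $l\in J$ and $A_{sl}$ otherwise. All errors and their $x$-derivatives are exponentially small. The assertion now follows from (3.3) and from (2.5) with $w=ik_s$. $\Box$

**Remark 3.3.** Take $\mathcal P_j=\{p_j\}$, and let $D$, $\alpha_{sj}$ and $c_{jl}$ be as in [4], with $\mu=0$ and $\gamma=2$.

- The choice $A=0$, $S=I$ gives $\Omega=iD$ and theorem 3.1 of [4]. By (2.4), the $N$ constraints of that theorem say that each $L(p_j)$ is real, which is (3.7).
- The choice $A_{sj}=-\alpha_{sj}^*$, $S_{jl}=-p_jp_l^*c_{jl}/(p_j+p_l^*)$ gives $\Omega=\operatorname{diag}(p_j)D$ and, up to a constant phase, theorem 4.1 of [4]. Here (3.7) is the formula that defines $c_{jl}$.

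## 4. Completeness of the determinant solutions

### 4.1. Solutions of Hirota type

A *monomial* is a function $\pi(x,t)e^{ax+bt}$, where $\pi$ is a polynomial and $a,b\in\mathbb C$. We call $(a,b)$ its *exponent* and $\operatorname{Re}a$ its *weight*.

A solution of (2.1), defined for $x<x_0$ and $t$ in a bounded open interval, is *of Hirota type* if

$$
e^{-i\chi_s}q_s=F_s(M_1,\dots,M_r),\qquad F_s(0)=\rho_s,\qquad s=1,\dots,n. \tag{4.1}
$$

Here the $M_j$ are monomials of positive weight, and the $F_s$ are holomorphic near $0\in\mathbb C^r$. This includes the usual ansatz of the direct method, in which the $F_s$ are rational. No dispersion relation or nonresonance condition is imposed.

Series such as (4.1) can be multiplied and differentiated termwise. If such a series has sum zero, then its part of lowest weight $w$ is $O(e^{(w+\delta)x})$ for some $\delta>0$, and must therefore vanish. Hence (2.1) holds weight by weight.

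### 4.2. The completeness theorem

Let $\mathcal P\subset\mathbb C$ be a finite set that contains no pole of $L$ and none of the points $ik_s$. A *string* is a column $z$ with entries $\partial_p^de(p)$, where $p\in\mathcal P$ and $0\le d<d_p$. We write $p_j$ for the point that belongs to the entry $z_j$. Then $z_x=Pz$ with a constant matrix $P$, and we put $\mathsf L=L(P)$.

Let $R_0$ have the rows $\varphi_sz^\dagger(P^\dagger+ik_s)^{-1}$. Let $\Omega_0$ be the solution of (3.1b) whose $(j,l)$ entry is a monomial with the exponent of $z_jz_l^*$. This determines the entry unless $p_j+p_l^*=0$. In that case the entry is a polynomial, and we require it to equal $\frac12z_jz_l^*$ at the origin.

The data $(\mathsf L,z,R_0,\Omega_0)$ satisfy (3.1) and the first relation in (3.2). By lemma 3.1,

$$
\Delta=R_0^\dagger ER_0-\mathsf L\Omega_0-\Omega_0^\dagger\mathsf L^\dagger
$$

is a constant Hermitian matrix. Comparing exponents shows that $\Delta_{jl}=0$ unless $p_j+p_l^*=0$.

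Let $T$ be a constant Hermitian matrix, and let $B$ be a constant matrix with $n$ rows, of which the rows $s>m$ vanish. We assign to $T_{jl}$ the exponent of $z_j^*z_l$, and to $B_{sl}$ the exponent of $z_l$. We call $(z,T,B)$ a *soliton triple* if all nonzero entries of $T$ and $B$ have positive weight and

$$
i(T\mathsf L-\mathsf L^\dagger T)=B^\dagger EB+T\Delta T. \tag{4.2}
$$

**Theorem 4.1.** *Let the background be nondegenerate, and let the signs $\varepsilon_s$ be arbitrary. The solutions of Hirota type are precisely the functions*

$$
q=\varphi+i\,\partial_x\big[(R_0T+B)(I-i\Omega_0T)^{-1}z\big], \tag{4.3}
$$

*where $(z,T,B)$ is a soliton triple. Each of them is a solution of the form (3.3), with $f=\det(I-i\Omega_0T)$. In particular, every series (4.1) that solves (2.1) sums to a rational function of finitely many monomials.*

**Remark 4.1.** Rosales [15] obtained soliton formulas for scalar equations by summing particular perturbation series. Theorem 4.1 concerns all such series, including those in which new free constants or secular terms enter at higher orders.

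**Remark 4.2.** A string can be enlarged, with $T$ and $B$ padded by zeros, without affecting (4.2) or (4.3). We do this freely below.

The proof uses two lemmas. Given an exponent $(a,b)$ with $a\neq0$, define $p$ and $p'$ by

$$
a=p+p',\qquad b=i(p^2-p'^2). \tag{4.4}
$$

This is a biholomorphic change of variables. Hence the functions $\partial_p^d\partial_{p'}^{d'}e^{ax+bt}$ form a basis of the monomials with this exponent. If neither $p$ nor $p'^*$ is a pole of $L$, these functions are the products $z_j^*z_l$ with $p_l=p$ and $p_j=p'^*$.

A function $F$ that is holomorphic at $(p,p')$ acts on this space by

$$
F(\mathsf p,\mathsf p')\,\partial_p^d\partial_{p'}^{d'}e^{ax+bt}=\partial_p^d\partial_{p'}^{d'}\big(Fe^{ax+bt}\big).
$$

Thus $\partial_x=\mathsf p+\mathsf p'$ and $i\partial_t+\partial_x^2=2\mathsf p'\partial_x$, and complex conjugation interchanges $\mathsf p$ and $\mathsf p'$. For $\tau=z^\dagger Tz$ we have

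$$
z^\dagger(T\mathsf L-\mathsf L^\dagger T)z=[L(\mathsf p)-L(-\mathsf p')]\tau,\qquad (R_0Tz)_s=\varphi_s(\mathsf p'+ik_s)^{-1}\tau. \tag{4.5}
$$

**Lemma 4.1.** *The operator $F(\mathsf p,\mathsf p')$ is bijective if $F(p,p')\neq0$. It is surjective if $F\not\equiv0$.*

**Proof.** In the first case $1/F$ provides the inverse. In general, the dual space is the ring of formal power series at $(p,p')$, and the transpose of the operator is multiplication by $F$. This is injective when $F\not\equiv0$. $\Box$

The second lemma describes the solutions of the linearized system

$$
i\,\delta q_t+\delta q_{xx}+2i\big[(\varphi^\dagger E\,\delta q+\delta q^\dagger E\varphi)\varphi\big]_x=0 \tag{4.6}
$$

in terms of the function

$$
G(p,p')=i(p+p')-\sum_{s>m}\varepsilon_s\rho_s^2\Big(\frac p{p'+ik_s}-\frac{p'}{p-ik_s}\Big)=pp'\,[L(p)-L(-p')]. \tag{4.7}
$$

**Lemma 4.2.** *Let the background be nondegenerate. Suppose that $\delta q$ solves (4.6), and that each $e^{-i\chi_s}\delta q_s$ is a finite sum of monomials of weight $w>0$.*

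*(a) Each exponent in these sums satisfies $p'=0$ or $G(p,p')=0$.*

*(b) There are a string $z$, a Hermitian matrix $\delta T$ with $\delta T\,\mathsf L=\mathsf L^\dagger\delta T$, and a matrix $\delta B$ with vanishing rows $s>m$, such that*

$$
\delta q=i\,\partial_x[(R_0\,\delta T+\delta B)z].
$$

*The exponent of each nonzero entry of $\delta T$ and $\delta B$ occurs in these sums or in their conjugates.*

The proof is given in appendix A.

### 4.3. Proof of theorem 4.1

**4.3.1. Soliton triples give solutions of Hirota type.** Define data of twice the size by

$$
\hat z=\begin{pmatrix}z\\0\end{pmatrix},\qquad \hat R=(R_0,\ B),\qquad \hat\Omega=\begin{pmatrix}\Omega_0&iI\\iI&-iT\end{pmatrix},\qquad \hat\Lambda=\begin{pmatrix}\mathsf L&-\frac i2\Delta\\0&\mathsf L^\dagger-\frac i2T\Delta\end{pmatrix}. \tag{4.8}
$$

Since $B^\dagger E\varphi=0$, they satisfy (3.1) and the first relation in (3.2). Moreover $\hat R^\dagger E\hat R=\operatorname{diag}(R_0^\dagger ER_0,\,B^\dagger EB)$, and

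$$
\hat\Lambda\hat\Omega=\begin{pmatrix}\mathsf L\Omega_0+\frac12\Delta&i\mathsf L-\frac12\Delta T\\ i\mathsf L^\dagger+\frac12T\Delta&-i\mathsf L^\dagger T-\frac12T\Delta T\end{pmatrix}.
$$

The second relation in (3.2) therefore reduces to (4.2). Block elimination gives $\det\hat\Omega=\det(I-i\Omega_0T)$ and turns (3.3) into (4.3).

Put $X=\operatorname{diag}(e(p_j))$. We can write

$$
z=X\tilde z,\qquad \Omega_0=X\tilde\Omega X^\dagger,\qquad R_0=\operatorname{diag}(e^{i\chi_s})\,\tilde RX^\dagger,
$$

with polynomial matrices $\tilde z,\tilde\Omega,\tilde R$. The entries of $\tilde T=X^\dagger TX$ and $\tilde B=BX$ are monomials of positive weight. For large negative $x$, formula (4.3) becomes

$$
q=\varphi+i\,\partial_x\Big[\operatorname{diag}(e^{i\chi_s})\sum_{d\ge0}(\tilde R\tilde T+\tilde B)(i\tilde\Omega\tilde T)^d\,\tilde z\Big]. \tag{4.9}
$$

This is of Hirota type. The exponent of each term of $e^{-i\chi_s}q_s$ is the sum of the exponents of the entries of $T$ and $B$ that it contains.

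**4.3.2. The induction step.** Conversely, let $q$ be of Hirota type. Let $\mathcal G$ be the additive semigroup generated by the exponents of $M_1,\dots,M_r$ and their conjugates.

Suppose that $(z,T,B)$ is a soliton triple whose nonzero entries have exponents in $\mathcal G$, and let $q'$ be its solution. We start with $T=B=0$ and $q'=\varphi$. By (4.9), the exponents of $q'-\varphi$ lie in $\mathcal G$.

If the series of $q$ and $q'$ differ, let $\delta q$ be the part of $q-q'$ of lowest weight $w$. Subtract the equations for $q$ and $q'$. The terms that are nonlinear in the deviation from $\varphi$ contribute only weights greater than $w$, so $\delta q$ solves (4.6).

Add to $T$ and $B$ the matrices $\delta T$ and $\delta B$ of lemma 4.2. Equation (4.2) may now fail, with the Hermitian defect

$$
\mathcal D=B^\dagger EB+T\Delta T-i(T\mathsf L-\mathsf L^\dagger T).
$$

We assign exponents to the entries of $\mathcal D$ as we did for $T$. Exponents add in the product $B^\dagger EB$. They also add in $T\Delta T$, because $\Delta_{jl}\neq0$ only if $z_jz_l^*$ has exponent zero. Since $\delta T\,\mathsf L=\mathsf L^\dagger\delta T$, the nonzero entries of $\mathcal D$ have exponents in $\mathcal G$ and weights greater than $w$.

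Let $\mathcal D_1$ be the part of $\mathcal D$ of lowest weight. By lemma 4.1, the equation

$$
i[L(\mathsf p)-L(-\mathsf p')]\tau=z^\dagger\mathcal D_1z
$$

has a solution $\tau$ with the same exponents as the right-hand side. The operator commutes with conjugation, so we may take $\tau$ real. After increasing the lengths $d_p$, without changing $\mathcal P$, we can write $\tau=z^\dagger T_1z$ with $T_1$ Hermitian.

By (4.5), replacing $T$ by $T+T_1$ removes $\mathcal D_1$ and creates only terms of higher weight. All weights of entries of $\mathcal D$ belong to the finite set $\{\operatorname{Re}(p+\tilde p):p,\tilde p\in\mathcal P\}$. Hence finitely many repetitions give $\mathcal D=0$.

We have obtained a new soliton triple with exponents in $\mathcal G$. By (4.9), its solution equals $q'+\delta q$ up to terms of weight greater than $w$. It therefore agrees with $q$ in all weights up to and including $w$.

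**4.3.3. Termination.** Since $\mathcal G$ is generated by finitely many exponents of positive weight, there is a constant $c_0$ with $|b|\le c_0\operatorname{Re}a$ on $\mathcal G$. By (4.4), $|p-p'|\le c_0$.

As the weight tends to infinity in $\mathcal G$, both $p$ and $p'$ equal $a/2+O(1)$, and (4.7) gives $G=ia+O(1)$. For large weights we thus have $p'\ne0$ and $G\ne0$. Lemma 4.2(a) then bounds the weights $w$ that can occur in the induction step.

The semigroup $\mathcal G$ has only finitely many weights below any bound, and $w$ increases strictly at each step. So the induction stops. The series of $q$ and $q'$ then coincide, and $q=q'$ for large negative $x$. $\Box$

### 4.4. Travelling waves

For travelling waves, no series has to be assumed.

**Corollary 4.1.** *Let the background be nondegenerate. Consider a solution of the form*

$$
q_s=e^{i\omega_st}Q_s(x-ct)\quad(s\le m),\qquad q_s=e^{i\chi_s}Q_s(x-ct)\quad(s>m),
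$$

*with real $c$ and $\omega_s$. If $(Q_s,Q_s')\to(\rho_s,0)$ exponentially at $-\infty$, then $q$ is given by (4.3).*

**Proof.** The real and imaginary parts of $Q$ and $Q'$ satisfy an autonomous polynomial system of ordinary differential equations. An orbit that approaches an equilibrium exponentially at $-\infty$ lies on its unstable manifold. This manifold is analytic, and all eigenvalues of the restricted system have positive real part [16, chapter 13].

By the Poincaré–Dulac theorem [17], such a system is analytically conjugate to a polynomial resonant normal form. The coordinates of its solutions are polynomials times exponentials of positive weight. Hence $Q$ is a convergent power series in finitely many monomials $M_j$. Adjoining the monomials $e^{i\omega_st}M_j$ brings $q$ to the form (4.1). Theorem 4.1 and analytic continuation complete the proof. $\Box$

## 5. Regularity, blow-up and maximal amplitude

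### 5.1. Statement of the results

**Theorem 5.1.** *Consider admissible data with $f\not\equiv0$.*

*(a) If all $\varepsilon_s$ are equal, then $f$ has no zero, and $q$ is real-analytic on $\mathbb R^2$.*

*(b) For arbitrary signs, the zeros of $f$ are isolated in $\mathbb R^2$. At each zero $(x_0,t_0)$, the function $q(\cdot,t_0)$ has a pole of order at least two.*

*(c) For arbitrary signs and every $N$, the function $f$ has no zero for almost all values of the parameters in remark 3.2.*

*(d) Let the signs be mixed and the background nondegenerate. Then there is a solution with $N=2$ which is smooth and satisfies (1.2) for $-t_1\le t<0$, with some $t_1>0$, and for which $\sup_x\|q(x,t)\|\to\infty$ as $t\uparrow0$.*

**Theorem 5.2.** *Let $E=\varepsilon I$ and $f\not\equiv0$. Suppose that the eigenvalues $\nu_1,\dots,\nu_N$ of $\varepsilon\Lambda$, counted with multiplicity, are nonzero. Then, with the Euclidean norm and the principal square root,*

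$$
\big|\,\|q(x,t)\|-\|\rho\|\,\big|\le2\sum_{j=1}^N\operatorname{Re}\nu_j^{-1/2}\qquad\text{for all }x,t. \tag{5.1}
$$

*For every background and all nonzero $\nu_j$, there are admissible data with $\|q(0,0)\|=\|\rho\|+2\sum_j\operatorname{Re}\nu_j^{-1/2}$.*

**Remark 5.1.** Let $n=1$, $\varepsilon=1$ and $k<-\rho^2$. The equation $L(p)=\nu$ has a double root when $\nu^{-1/2}=\rho\pm i\sqrt{-k-\rho^2}$. If all $\nu_j$ take such a value, (5.1) gives $|q|\le(2N+1)\rho$, the familiar height of the rogue wave of order $N$.

The proofs rest on three lemmas. The first adapts the usual controllability argument for Lyapunov equations.

**Lemma 5.1.** *Suppose that (3.2) holds at a point $(x_0,t_0)$, and that $K=\ker\Omega\ne0$ there.*

*(a) We have $K=\ker\Omega^\dagger$. Every $v\in K$ satisfies $z^\dagger v=0$ and $(Rv)^\dagger E(Rv)=0$. If $RK=0$, then $K$ contains an eigenvector of $\Lambda^\dagger$.*

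*(b) Suppose in addition that the data are admissible and $f\not\equiv0$. Then $v^\dagger z(\cdot,t_0)\not\equiv0$ for every nonzero $v\in K$, and $RK\ne0$.*

**Proof.** (a) Let $v\in K$. The first relation in (3.2) gives $|z^\dagger v|^2=0$, and then $\Omega^\dagger v=0$. The second relation gives $\Omega^\dagger\Lambda^\dagger v=R^\dagger ERv$. Multiplying by $v^\dagger$ shows that $(Rv)^\dagger E(Rv)=0$. If $RK=0$, the same identity shows that $\Lambda^\dagger K\subset K$.

(b) The function $u=v^\dagger z$ is analytic and satisfies $u_t=iu_{xx}$. If it vanishes for $t=t_0$, it vanishes identically. Then $\Omega v$ is constant by (3.1b), so $f\equiv0$, which is excluded.

Now suppose that $RK=0$, and choose a nonzero $v\in K$ with $\Lambda^\dagger v=\nu v$. Along $t=t_0$,

$$
\nu^*u_x-iu=(Rv)^\dagger E\varphi,\qquad (Rv)_x=\varphi u^*.
$$

Let $d\ge1$ be the order of the zero of $u$ at $x_0$. The second equation shows that $Rv$ vanishes to order at least $d+1$. But the left-hand side of the first equation vanishes to order exactly $d-1$ if $\nu\neq0$, and exactly $d$ if $\nu=0$. This is a contradiction. $\Box$

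**Lemma 5.2.** *Under the assumptions of lemma 5.1(b), the function $R\Omega^{-1}z$, restricted to $t=t_0$, has a pole at $x_0$.*

**Lemma 5.3.** *Let $\Omega$ and $\Gamma$ be invertible matrices with $\Omega+\Omega^\dagger=zz^\dagger$ and $\Gamma+\Gamma^\dagger=R^\dagger R$. If $\nu_j$ are the eigenvalues of $\Gamma\Omega^{-1}$, then*

$$
\|R\Gamma^{-1}z\|\le2\sum_j\operatorname{Re}\nu_j^{-1/2}.
$$

Lemmas 5.2 and 5.3 are proved in appendices B and C.

### 5.2. Proof of theorem 5.1

**5.2.1. Proof of (a).** At a zero of $f$, lemma 5.1 provides a vector $Rv\ne0$ with $(Rv)^\dagger E(Rv)=0$. This is impossible for $E=\pm I$. $\Box$

**5.2.2. Proof of (b).** The assertion about poles follows from lemma 5.2 and (3.3).

Suppose that a zero is not isolated. Then the real-analytic set $f=0$ contains a regular arc. After shortening the arc, we may assume that $\dim K$ is constant on it, and that $\dot t$ vanishes either identically or nowhere. A dot denotes differentiation along the arc.

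Let $v$ be a smooth section of $K$. Since $z^\dagger v=0$, equations (3.1b) give

$$
\dot\Omega v=-i\,\dot t\,z_xz_x^\dagger v.
$$

Multiplying $\dot\Omega v+\Omega\dot v=0$ by $v^\dagger$, we obtain $\dot t\,|z_x^\dagger v|^2=0$. Hence $\dot\Omega v=0$ and $\dot v\in K$. Thus $K$ is constant along the arc.

Fix a nonzero $v\in K$ and put $u=v^\dagger z$, so that $u$ vanishes on the arc. If $\dot t\equiv0$, then $u$ vanishes on a whole line $t=\text{const}$. Otherwise $u=u_x=0$ on an arc that is noncharacteristic for $u_t=iu_{xx}$, so $u\equiv0$ by the uniqueness part of the Cauchy–Kovalevskaya theorem. Both cases contradict lemma 5.1(b). $\Box$

**5.2.3. Proof of (c).** Put $D_0=2N^2+2N(n+1)$. We bound the real dimension of the semialgebraic set of tuples $(\Lambda,z,R,\Omega)$ that satisfy (3.2) and have $\dim K=h\ge1$. By lemma 5.1(a), the successive choices contribute at most the following dimensions.

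| Choice | Dimension |
|---|---|
| the subspace $K$ | $2h(N-h)$ |
| $z\in K^\perp$ | $2(N-h)$ |
| the skew-Hermitian part of $\Omega$ on $K^\perp$ | $(N-h)^2$ |
| $R$, subject to $(Rv)^\dagger E(Rv)=0$ on $K$ | $2nN-1$ |
| $\Lambda\Omega$, which vanishes on $K$ and has a given Hermitian part | $(N-h)^2$ |
| the restriction of $\Lambda$ to $K$ | $2Nh$ |

The last two choices determine $\Lambda$, because the range of $\Omega$ is $K^\perp$. The total is $D_0-2h-1\le D_0-3$.

If $f(x_0,t_0)=0$, then by proposition 3.1 the parameters at the origin are smooth functions of $(x_0,t_0)$ and of such a tuple. They therefore lie in a smooth image of a set of dimension at most $D_0-1$. This image has measure zero in $\mathbb R^{D_0}$. $\Box$

**5.2.4. Proof of (d).** For a dense set of values $\Lambda_0$, the $n-m+1$ roots of $L(p)=\Lambda_0$ have distinct real parts. Otherwise two local branches of the roots would differ by a nonzero imaginary constant, and the nonconstant rational function $L$ would be periodic. Choose such values $\Lambda_1$ and $\Lambda_2$ in the open first and second quadrants respectively, and put $\Lambda=\operatorname{diag}(\Lambda_1,\Lambda_2)$.

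The Hermitian matrix $\big(\frac12(\Lambda_j+\Lambda_l^*)\big)$ has determinant $-\frac14|\Lambda_1-\Lambda_2|^2<0$. It can therefore be written as $R^{\circ\dagger}ER^\circ$, where $R^\circ$ has only two nonzero rows, belonging to components of opposite signs. Put

$$
z^\circ=(1,1)^T,\qquad \Omega^\circ=\tfrac12z^\circ z^{\circ\dagger}.
$$

Then (3.2) holds, and proposition 3.1 yields admissible data with $f(0,0)=0$.

These data have the form (3.6). Indeed, for each $j$ the system (3.5), restricted to $z$ and the $r_s$ with $s>m$, is diagonalized by the roots of $L(p)=\Lambda_j$. No sum $p+\tilde p^*$ vanishes, because $L(p)$ and $L(-\tilde p^*)$ lie in opposite half-planes. The matrix $A$ consists of the rows $s\le m$ of $R^\circ$, and $S$ is determined by (3.7).

We check the hypotheses of proposition 3.2(b). The dominant exponents are distinct, because $\Lambda_1\neq\Lambda_2$. For the invertibility of $S'$ there are two cases.

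- Suppose that both nonzero rows of $R^\circ$ have $s\le m$. Then the entries $S_{jj}=-\operatorname{Re}\Lambda_j/(2\operatorname{Im}\Lambda_j)$ have opposite signs, so all principal minors of $S$ are nonzero.
- Otherwise $A$ has at most one nonzero row. An index whose column in $A$ vanishes belongs to $J$. The principal minors on the remaining indices are nonzero multiples of Cauchy determinants.

Hence (1.2) holds at both ends, and the zeros of $f$ with $|t|\le1$ lie in a bounded set. By (b) there are finitely many of them, so there is none in some strip $-t_1\le t<0$. Since $q(\cdot,0)$ has a pole and $q$ is continuous away from the zeros of $f$, we conclude that $\sup_x\|q\|\to\infty$ as $t\uparrow0$. $\Box$

### 5.3. Proof of theorem 5.2

Put $\Gamma=\varepsilon\Lambda\Omega$. It is invertible by theorem 5.1(a), and $\Gamma+\Gamma^\dagger=R^\dagger R$. By (3.1c), $\Gamma\xi=i\varepsilon z+R^\dagger\varphi$. Hence

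$$
\theta^{-1}q=(I-R\Gamma^{-1}R^\dagger)\varphi-i\varepsilon R\Gamma^{-1}z. \tag{5.2}
$$

The relation $\Gamma+\Gamma^\dagger=R^\dagger R$ implies that $I-R\Gamma^{-1}R^\dagger$ is unitary. Since $|\theta|=1$, lemma 5.3 gives (5.1).

To attain the bound, write $\nu_j=|\nu_j|e^{i\beta_j}$ with $|\beta_j|\le\pi$. At the origin, choose all columns $R^{(j)}$ of $R$ in one complex line that contains $\varphi(0,0)$, and require

$$
|z_j|^2=2\cos(\beta_j/2),\qquad \|R^{(j)}\|^2=2|\nu_j|\cos(\beta_j/2).
$$

Let $\Omega$ and $\Gamma$ be lower triangular, with the prescribed Hermitian parts and with

$$
\Omega_{jj}=e^{-i\beta_j/2},\qquad \Gamma_{jj}=|\nu_j|e^{i\beta_j/2}.
$$

Then $\varepsilon\Lambda=\Gamma\Omega^{-1}$ has the eigenvalues $\nu_j$, and proposition 3.1 provides admissible data.

By the recursion (C.1) of appendix C, the last term of (5.2) is a sum of $N$ vectors in the chosen line. The $j$th vector has length $2\operatorname{Re}\nu_j^{-1/2}$ and is proportional to $z_j$. Since $\Gamma$ does not depend on the phases of the $z_j$, we can choose these phases so that all $N$ vectors point in the direction of the first term of (5.2). $\Box$

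**Corollary 5.1.** *For equal signs and a nondegenerate background, every solution of Hirota type extends to a bounded real-analytic solution on $\mathbb R^2$.*

**Proof.** The extension exists by theorems 4.1 and 5.1(a). By theorem 5.2, it remains to show that the matrix $\hat\Lambda$ in (4.8) is invertible.

A zero $p=i\kappa$ of $L$ satisfies $\varepsilon\sum_s\rho_s^2/(\kappa-k_s)=1$, so $\kappa$ is real. Each point $p$ that lemma 4.2 introduces into $\mathcal P$ either has positive real part, or satisfies $L(p)=L(\tilde p)^*$ for a point $\tilde p$ with positive real part. Hence $\mathsf L$ is invertible. Finally, $(T\Delta)_{jl}\ne0$ only if $\operatorname{Re}p_j>\operatorname{Re}p_l$. Therefore $\mathsf L^\dagger-\frac i2T\Delta$ has the same eigenvalues as $\mathsf L^\dagger$. $\Box$

### 5.4. Dark solitons

By theorem 5.1(a) and remark 3.3, the dark and bright-dark solutions of [4] are regular for equal signs whenever they are defined at all.

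The dark solution is also regular for arbitrary signs if all $\operatorname{Re}p_j$ have the same sign. Indeed, for $v\ne0$,

$$
\operatorname{Im}\big(v^\dagger\operatorname{diag}(p_j^{-1})\,\Omega v\big)=\sum_j|v_j|^2\operatorname{Re}p_j^{-1}\ne0 .
$$

The following example shows that the condition on $\operatorname{Re}p_j$ cannot simply be dropped. Take $n=2$, $m=0$ and

$$
(\varepsilon_1,\varepsilon_2)=(1,-1),\qquad(\rho_1^2,\rho_2^2)=(1,5),\qquad(k_1,k_2)=(0,2),\qquad p_1=-p_2=1-i .
$$

Then $L(p_1)=0$ and $L(p_2)=-2$ are real, so the constraints of [4] hold. With $z_j=e(p_j)$ and $S=I$, formula (3.6) gives

$$
f=-1+(1+i)e^{4t}\cosh2x-ie^{8t}. \tag{5.3}
$$

The only zero of $f$ is $x=t=0$.

On the line $x=0$, the vector $(1,-1)^T$ is an eigenvector of $\Omega$ with eigenvalue $i(1-e^{4t})$. There we also have

$$
z_x=(1-i)e^{2t}(1,-1)^T,\qquad R_1=\frac{e^{2t}}{1+i}\,(1,-1).
$$

Substitution into $q_1=\theta(\varphi_1-R_1\xi)$ yields

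$$
|q_1(0,t)|=|\coth2t|. \tag{5.4}
$$

This two-soliton solution is smooth and satisfies the plane-wave boundary conditions for every $t\neq0$. Its amplitude becomes infinite at the instant of collision.

## 6. Concluding remarks

The dark and bright-dark formulas of [4] are special cases of a family which, on nondegenerate backgrounds, contains every convergent exponential expansion that solves (1.1). Whether all its members are regular is decided by the signs $\sigma_s$ alone. Since theorem 5.1(d) includes the zero background, the system with mixed signs also has smooth, exponentially decaying initial data that blow up in finite time.

Three limitations should be noted. Theorems 4.1 and 5.1(d) assume a nondegenerate background, whereas theorems 3.1, 5.1(a–c) and 5.2 do not. The completeness theorem does not classify algebraically decaying solutions such as rogue waves, although section 5 applies to all such solutions that arise from admissible data. Finally, the assumption $\gamma\neq0$ is essential for theorem 5.1(b, c), since the cubic system has solitons that are singular along whole lines.

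## Appendix A. Proof of lemma 4.2

For $s\le m$, equation (4.6) reads $\mathsf p'\delta q_s=0$. Thus $p'=0$, and $\delta q_s$ is a combination of functions $\partial_p^de(p)$ with $\operatorname{Re}p=w$. Such points $p$ are not poles of $L$, and $\partial_x$ is invertible on these functions. This determines $\delta B$.

For $s>m$, write $\delta q_s=\varphi_su_s$. Let $\tau$ be the unique sum of monomials of weight $w$ such that

$$
(\mathsf p+\mathsf p')\tau=-\sum_{s>m}\varepsilon_s\rho_s^2(u_s+u_s^*). \tag{A.1}
$$

It is real. After cancelling $2\partial_x$, equation (4.6) and its conjugate become

$$
(\mathsf p'+ik_s)u_s=i(\mathsf p+\mathsf p'+ik_s)\tau,\qquad(\mathsf p-ik_s)u_s^*=-i(\mathsf p+\mathsf p'-ik_s)\tau. \tag{A.2}
$$

We consider the components of $\tau$, $u_s$ and $u_s^*$ that have one fixed exponent, and denote them by the same letters.

Suppose first that $p'=-ik_r$ for some $r>m$. Then $\operatorname{Re}p=w>0$. The first equation (A.2), with $s=r$, gives $\tau=F(\mathsf p,\mathsf p')u_r$ for a holomorphic $F$ with $F(p,p')=0$. Since the wavenumbers are distinct, the other equations express all $u_s$ with $s\ne r$, and all $u_s^*$, as holomorphic multiples of $\tau$. Equation (A.1) then takes the form

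$$
[\varepsilon_r\rho_r^2+\tilde F(\mathsf p,\mathsf p')]u_r=0,\qquad \tilde F(p,p')=0 .
$$

By lemma 4.1, $u_r=0$, and so all components with this exponent vanish. The case $p=ik_r$ follows by conjugation.

For every other exponent, (A.2) gives

$$
u_s=i\,\frac{\mathsf p+\mathsf p'+ik_s}{\mathsf p'+ik_s}\,\tau,\qquad u_s^*=-i\,\frac{\mathsf p+\mathsf p'-ik_s}{\mathsf p-ik_s}\,\tau. \tag{A.3}
$$

Equation (A.1) becomes $G(\mathsf p,\mathsf p')\tau=0$. By lemma 4.1, the exponent can occur only if $G(p,p')=0$. This proves (a).

If $p'=0$ for such an exponent, then no $k_s$ with $s>m$ is zero, and nondegeneracy gives

$$
G(p,0)=ip\Big(1+\sum_{s>m}\varepsilon_s\rho_s^2/k_s\Big)\ne0 .
$$

So $p'=0$ does not occur in $\tau$, and by conjugation neither does $p=0$.

Consequently neither $p$ nor $p'^*$ is a pole of $L$ for any exponent of $\tau$. We can therefore write $\tau=z^\dagger\delta T\,z$ with a string $z$. The products $z_j^*z_l$ of positive weight are linearly independent and $\tau$ is real, so $\delta T$ is Hermitian.

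Since $\mathsf p\mathsf p'$ is invertible on these exponents, (4.7) gives $[L(\mathsf p)-L(-\mathsf p')]\tau=0$. By (4.5), this means that $\delta T\,\mathsf L=\mathsf L^\dagger\delta T$. Finally, (A.3) and (4.5) give $\delta q_s=i\partial_x(R_0\,\delta T\,z)_s$ for $s>m$. $\Box$

## Appendix B. Proof of lemma 5.2

Fix $t=t_0$, and put $y=x-x_0$ and $h=\dim K$. By lemma 5.1(b) and remark 3.1, we can choose a basis in which $K$ is spanned by the last $h$ coordinate vectors and

$$
z=(a,u_1,\dots,u_h)^T,\qquad u_j=y^{d_j}(1+O(y)),\qquad 1\le d_1<\dots<d_h .
$$

Here $a$ is the column of the first $N-h$ entries, and we write $a_0$ for its value at $y=0$. At that point $\Omega=\operatorname{diag}(\Omega_1,0)$, where $\Omega_1$ is invertible and $\Omega_1+\Omega_1^\dagger=a_0a_0^\dagger$.

Let $X=\operatorname{diag}(I,y^{d_1},\dots,y^{d_h})$. Integrating $\Omega_x=z_xz^\dagger$, we find, as $y\to0$,

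$$
X^{-1}\Omega X^{-1}\to\begin{pmatrix}\Omega_1&0\\ \mathbf 1a_0^\dagger&C\end{pmatrix},\qquad X^{-1}z\to\begin{pmatrix}a_0\\ \mathbf 1\end{pmatrix},\qquad C_{jl}=\frac{d_j}{d_j+d_l}.
$$

The limit matrix is invertible. Hence

$$
X\Omega^{-1}z\to\big(\Omega_1^{-1}a_0,\ \theta_1c\big),\qquad c=C^{-1}\mathbf 1,\qquad \theta_1=1-a_0^\dagger\Omega_1^{-1}a_0 .
$$

As in the proof of theorem 3.1, $|\theta_1|=1$. By (2.5), no $c_j$ is zero.

By (3.1a), the column of $R$ that belongs to $u_j$ has the form $b_j+O(y^{d_j+1})$ with a constant vector $b_j$. Since $RK\ne0$, there is a largest $j$ with $b_j\ne0$. The columns with larger index, and the first $N-h$ columns, make bounded contributions to $R\Omega^{-1}z$. The remaining columns of smaller index contribute poles of order less than $d_j$. Therefore

$$
R\Omega^{-1}z=\theta_1c_j\,b_j\,y^{-d_j}+O(y^{1-d_j}). \qquad\Box
$$

## Appendix C. Proof of lemma 5.3

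The argument is a triangular factorization of Livšic–Potapov type. Put $\Lambda=\Gamma\Omega^{-1}$, so that (3.2) holds with $E=I$.

Both sides of the inequality depend continuously on the parameters of remark 3.2. We may therefore assume that $\det(z,\Lambda z,\dots,\Lambda^{N-1}z)\neq0$, provided that this rational function of the parameters is not identically zero. It is nonzero for

$$
z=\mathbf 1,\qquad R=0,\qquad \Lambda=\operatorname{diag}(\nu_j),\qquad \Omega_{jl}=\frac{\nu_l^*}{\nu_l^*-\nu_j},
$$

where the $\nu_j$ are distinct points of the upper half-plane. Under our assumption, no eigenvector of $\Lambda^\dagger$ is orthogonal to $z$.

A change of basis does not affect $R\Gamma^{-1}z$, so we may take $\Lambda$ lower triangular. The data truncated to the first $j$ indices then satisfy (3.2) again. If the truncated $\Omega$ were singular, lemma 5.1(a) would provide an eigenvector of the truncated $\Lambda^\dagger$ orthogonal to $z$. Padded with zeros, it would be an eigenvector of $\Lambda^\dagger$ itself, which is excluded.

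Thus all leading minors of $\Omega$ are nonzero, and $\Omega=\Omega_L\Omega_U$ with lower and upper triangular factors. After the further change of basis $W=(\Omega_U^\dagger)^{-1}$, the matrices $\Lambda$, $\Omega$ and $\Gamma$ are all lower triangular. In terms of the columns $R^{(j)}$ of $R$,

$$
\Gamma_{jj}=\nu_j\Omega_{jj},\qquad |z_j|^2=2\operatorname{Re}\Omega_{jj},\qquad\|R^{(j)}\|^2=2\operatorname{Re}\Gamma_{jj},\qquad\Gamma_{jl}=R^{(j)\dagger}R^{(l)}\quad(j>l).
$$

Put $g_j=\sum_{l\le j}R^{(l)}(\Gamma^{-1}z)_l$, so that $g_0=0$ and $g_N=R\Gamma^{-1}z$. Forward substitution gives

$$
g_j=\Big(I-\frac{R^{(j)}R^{(j)\dagger}}{\Gamma_{jj}}\Big)g_{j-1}+\frac{z_j}{\Gamma_{jj}}R^{(j)}. \tag{C.1}
$$

The matrix in parentheses is unitary, because $\|R^{(j)}\|^2=2\operatorname{Re}\Gamma_{jj}$. With $\alpha_j=\arg\Omega_{jj}$ and $\beta_j=\arg\nu_j\in[-\pi,\pi]$, the last term has length

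$$
2|\nu_j|^{-1/2}\sqrt{\cos\alpha_j\cos(\alpha_j+\beta_j)}\le2|\nu_j|^{-1/2}\cos(\beta_j/2)=2\operatorname{Re}\nu_j^{-1/2}.
$$

Summing over $j$ proves the lemma. $\Box$

## References

[1] Hisakado M and Wadati M 1995 Integrable multi-component hybrid nonlinear Schrödinger equations *J. Phys. Soc. Japan* **64** 408–13

[2] Hirota R 2004 *The Direct Method in Soliton Theory* (Cambridge: Cambridge University Press)

[3] Matsuno Y 2011 The bright $N$-soliton solution of a multi-component modified nonlinear Schrödinger equation *J. Phys. A: Math. Theor.* **44** 495202

[4] Matsuno Y 2019 The multi-component modified nonlinear Schrödinger system with nonzero boundary conditions *arXiv:1904.01716*

[5] Lin H and Ling L 2023 Rogue wave pattern of multi-component derivative nonlinear Schrödinger equations *arXiv:2312.12203*

[6] Ling L, Feng B-F and Zhu Z 2016 General soliton solutions to a coupled Fokas–Lenells equation *arXiv:1611.10057*

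[7] Müller-Hoissen F and Ye R 2025 A vectorial Darboux transformation for integrable matrix versions of the Fokas–Lenells equation *arXiv:2508.17534*

[8] Sakhnovich A L 1994 Dressing procedure for solutions of nonlinear equations and the method of operator identities *Inverse Problems* **10** 699–710

[9] Dubrovin B A, Malanyuk T M, Krichever I M and Makhan'kov V G 1988 Exact solutions of the time-dependent Schrödinger equation with self-consistent potentials *Sov. J. Part. Nucl.* **19** 252–69

[10] Kanna T, Lakshmanan M *et al* 2005 Shape changing (intensity redistribution) collisions of solitons in mixed coupled nonlinear Schrödinger equations *arXiv:nlin/0511034*

[11] Ling L, Zhao L-C and Guo B 2014 Darboux transformation and classification of solution for mixed coupled nonlinear Schrödinger equations *arXiv:1407.5194*

[12] Guo Y, Luo Y and Wei J 2026 Complete classification and nondegeneracy of $N$-component cubic nonlinear Schrödinger system in $\mathbb R$ *arXiv:2606.16544*

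[13] Bertola M and Tovbis A 2016 Maximum amplitudes of finite-gap solutions for the focusing nonlinear Schrödinger equation *arXiv:1601.00875*

[14] Wright O C 2020 Maximal amplitudes of hyperelliptic solutions of the derivative nonlinear Schrödinger equation *Stud. Appl. Math.* **144**

[15] Rosales R R 1978 Exact solutions of some nonlinear evolution equations *Stud. Appl. Math.* **59** 117–51

[16] Coddington E A and Levinson N 1955 *Theory of Ordinary Differential Equations* (New York: McGraw-Hill)

[17] Ilyashenko Y and Yakovenko S 2008 *Lectures on Analytic Differential Equations* (Providence, RI: American Mathematical Society)
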